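# Token Sliding is PSPACE-complete on split graphs of leafage four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belmonte, Kim, Lampis, Mitsou, Otachi and Sikora proved that Token Sliding is PSPACE-complete on split graphs. We prove that it remains PSPACE-complete on split graphs of leafage at most four. The best previous lower bound in terms of leafage was W[1]-hardness, and leafage two is polynomial. We also prove PSPACE-completeness on split directed path graphs and on chordal graphs of bounded bandwidth. Finally, we show that deciding whether the token sliding graph of a split graph is connected is PSPACE-complete. That problem was known to be coNP-hard.

## 1. Introduction

Place a token on each vertex of an independent set of a graph $G$. A *slide* moves one token along an edge to an unoccupied vertex, keeping the set independent. The graph $\mathrm{TS}_k(G)$ has the independent $k$-sets as vertices and the slides as edges.

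**Token Sliding** [9] asks whether two given sets lie in the same component of $\mathrm{TS}_k(G)$. **TS-Connectivity** asks, given $G$ and $k$, whether $\mathrm{TS}_k(G)$ is connected. Both problems are in PSPACE by Savitch's theorem.

A graph is *chordal* if it is the intersection graph of subtrees of a host tree. Its *leafage* is the least number of leaves of such a host tree, so leafage at most two means an interval graph. A *directed path graph* is the intersection graph of directed paths in an oriented tree. A *split graph* is a graph whose vertices can be partitioned into a clique and an independent set. The last two classes consist of chordal graphs.

### Previous results

- Token Sliding is PSPACE-complete on split graphs (Belmonte et al. [4]).
- It is polynomial on trees [6], interval graphs [5] and block graphs [7]. All of these are directed path graphs.
- On chordal graphs it is W[1]-hard parameterized by leafage, and NP-hard for clique-tree degree three (Adak, Nanoti and Tale [2]). These results leave room for a polynomial algorithm for every fixed leafage.
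- It is PSPACE-complete on graphs of bounded bandwidth (Wrochna [10]) and NP-hard at treewidth four (Abbas et al. [1]). Those constructions are not chordal. On chordal graphs of bounded clique number it is fixed-parameter tractable in $k$ (Bartier, Bousquet and Mouawad [3]).
- TS-Connectivity is coNP-hard on split graphs (Bonamy and Bousquet [5]) and on chordal graphs of clique-tree degree four [2]. The gap between coNP-hardness and PSPACE is pointed out in [4].

### New results

**Theorem 1.** Token Sliding is PSPACE-complete on split graphs of leafage at most four. This holds even if the linear clique-width is also bounded by an absolute constant.

Hence, unless P = PSPACE, there is no algorithm running in time $|V(G)|^{f(\text{leafage})}$ for any function $f$, even on split graphs. The constant four is within one of optimal, because interval graphs are tractable. We do not settle leafage three.

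**Theorem 2.** Token Sliding is PSPACE-complete on each of the following classes:

- (a) graphs that are both split graphs and directed path graphs;
- (b) directed path graphs of bandwidth at most some absolute constant.

By (b), the problem is hard on chordal graphs of bounded degree, clique number and treewidth. So the hardness results for chordal graphs [4] and for bounded bandwidth [10] hold on the intersection of the two classes.

**Theorem 3.** TS-Connectivity is PSPACE-complete on split graphs.

As in [4], our reductions use the clique as a passage that holds one token at a time. The use of string rewriting follows Wrochna [10]. Pairs of legs in the host tree also appear in [2], and parking vertices appear in [2, 5].

## 2. Preliminaries

We use two known results. A *rule* over an alphabet $\Sigma$ is an unordered pair $\{\sigma\tau,\sigma'\tau'\}$ of distinct two-letter words, called its *sides*. Write $\alpha\sim\beta$ if the word $\alpha$ can be turned into $\beta$ by repeatedly replacing an occurrence of one side of a rule by the other side.

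**Fact A** (Wrochna [10, Section 2]). There are a fixed finite alphabet $\Sigma$ and a fixed set of rules for which deciding $\alpha\sim\beta$, given $\alpha,\beta\in\Sigma^n$, is PSPACE-complete. Moreover, the two sides of each rule differ in only one position.

We fix this system and assume $n\ge2$.

**Fact B** (Gopalan, Kolaitis, Maneva and Papadimitriou [8]). It is PSPACE-complete to decide whether every two solutions of a given 3-CNF formula are joined by a sequence of solutions, changing one variable at a time.

Consider a split graph with clique $K$ and independent set $U$. We call the vertices of $U$ *slots*. A vertex $c\in K$ *covers* the set $S(c)=N(c)\cap U$.

A *state* is a pair $(c,X)$ with $c\in K$ and $X\subseteq U\setminus S(c)$. We identify it with the independent set $X+c$. Slots without tokens are *holes*. The *cost* of a vertex $d\in K$ is $|S(d)\cap X|$.

For $d\ne c$, there is a *step* from $(c,X)$ to $(d,X')$ in two situations:

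- $d$ has cost $0$, and $X'=X$;
- $S(d)\cap X=\{y\}$, and $X'=X-y+x$ for some $x\in S(c)\setminus S(d)$. We then say that a token is *dropped* on $x$.

**Lemma 4.** Two states are joined by a sequence of slides if and only if they are joined by a sequence of steps.

*Proof.* A step is either the slide $c\to d$ or the two slides $c\to x$ and $y\to d$.

Conversely, in a state $(c,X)$ only the token on $c$ can move, and every slide from a subset of $U$ produces a state. So consecutive states in a sequence of slides are separated by one slide $c\to d$, or by two slides $c\to x$ and $y\to d$. In the first case, and in the second case with $x=y$, the set $X$ is unchanged and $d$ has cost $0$. Otherwise $S(d)\cap(X+x)=\{y\}$, which gives a step of the second kind. ∎

## 3. Leafage four

The host tree will have a center and four legs. Two legs form a stack holding a prefix of the current word, and the other two form a stack holding a suffix. A letter is stored by the way a fixed number of holes is divided between the two legs of a stack. The position of the token in the clique records the one or two letters between the stacks.

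### 3.1 Construction

Let $\Sigma=\{1,\dots,m\}$ and number the rules $1,\dots,\rho$. Define the constants
$$B=4m+2,\qquad T=2\rho+2,\qquad W=B+T+1 .$$

**Slots.** A *block* consists of two rows of $W$ slots each. Its *box* $[p,q]$ consists of the first $p$ slots of row 1 and the first $q$ slots of row 2. For $\sigma\in\Sigma$ and $B\le z\le W$, put
$$\mathrm{box}(\sigma,z)=[4\sigma,\;z-4\sigma].$$
This box has $z$ slots. Directly from the definition,
$$|\mathrm{box}(\sigma,B)\cap\mathrm{box}(\tau,B)|\le B-4\quad\text{if }\sigma\ne\tau, \tag{1}$$
$$\mathrm{box}(\sigma,W-1)\subseteq\mathrm{box}(\tau,W)\iff\sigma=\tau. \tag{2}$$
The set $U$ is the disjoint union of $2n$ blocks $L_1,\dots,L_n,R_1,\dots,R_n$.

**The clique.** The clique $K$ is divided into *chambers*, ordered as
$$(1,1),\ (1,2),\ (2,2),\ (2,3),\ \dots,\ (n,n).$$
A vertex of chamber $(i,j)$ is specified by a vector $(p_1,p_2,p_3,p_4)\in\{0,\dots,W\}^4$. It covers exactly the following slots:

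- all of $L_{i+1},\dots,L_n$, and its *left box* $[p_1,p_2]$ in $L_i$;
- all of $R_1,\dots,R_{j-1}$, and its *right box* $[p_3,p_4]$ in $R_j$.

Each vertex also has a *label* of $j-i+1$ letters. We now list the vectors that occur.

**Chamber $(i,i)$.** This chamber consists of one *track* for each $\sigma\in\Sigma$. The track contains all vectors with
$$p_1+p_3=W+4\sigma,\qquad p_2+p_4=2W-4\sigma ,$$
and they have label $\sigma$. The *entry* of the track is $(W,W,4\sigma,W-4\sigma)$, and its *exit* is $(4\sigma,W-4\sigma,W,W)$.

The two box sizes add up to $3W$ and are each at most $2W$. This gives the following property.

> **(C)** In chamber $(i,i)$ both boxes have size at least $W$. The right box has size $W$ only at an entry. The right box is all of $R_i$ only at an exit. The same holds for the left box and $L_i$, with "entry" and "exit" exchanged.

**Chamber $(i,i+1)$.** For integers $0\le u,v\le B$ and $0\le t\le T$, write
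$$\langle u,v,t\rangle=(u,\;B+T-t-u,\;v,\;B+t-v).$$
The left box has size $B+T-t$ and the right box has size $B+t$. Both sizes lie between $B$ and $W-1$. The chamber consists of the following vertices.

- For all $\sigma,\tau\in\Sigma$, the *pillar* $\sigma\tau$ contains $\langle4\sigma,4\tau,t\rangle$ for $0\le t\le T$. These vertices have label $\sigma\tau$. The vertex with $t=0$ is its *bottom*, and the vertex with $t=T$ is its *top*.
- If rule number $r$ is $\{\sigma\tau,\sigma'\tau'\}$, then *floor* $r$ contains the *grid* of all $\langle u,v,2r\rangle$ with $u\equiv2$ or $v\equiv2\pmod4$. It also contains the two *connectors* $\langle4\sigma+1,4\tau,2r\rangle$ and $\langle4\sigma'+1,4\tau',2r\rangle$. All vertices of the floor are labeled by one fixed side of the rule.

Floors have $0<t<T$, so every vertex with $t\in\{0,T\}$ lies on a pillar.

This defines a split graph $G$ with $O(n)$ vertices.

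**Lemma 5.** The graph $G$ has leafage at most four, and its linear clique-width is bounded by a constant.

*Proof.* Take a tree with a center and four legs, whose non-central nodes are the slots. For $h=1,2$, leg $h$ lists row $h$ of $L_n,L_{n-1},\dots,L_1$, going outwards. Leg $h+2$ lists row $h$ of $R_1,R_2,\dots,R_n$. Each row is listed from its first slot to its last.

Each set $S(c)$ meets every leg in an initial segment. Represent $c\in K$ by $S(c)$ together with the center, and represent each slot by its own node. This represents $G$ by subtrees of a tree with four leaves.

For clique-width, let $V_i$ consist of $L_i$, $R_i$ and the chambers with first index $i$. The *type* of a vertex of $V_i$ is its description with the index $i$ removed. There are constantly many types. For $h<i$, adjacency between a vertex of $V_h$ and a vertex of $V_i$ depends only on their types and on whether $h=i-1$. We can therefore add $V_1,V_2,\dots$ in order, using the labels $\text{type}\times\{\text{current},\text{previous},\text{older}\}$. ∎

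### 3.2 Inside a chamber

Two vertices of the same chamber are *close* if their vectors differ by $+1$ in one coordinate, differ by $-1$ in another, and agree elsewhere.

**Lemma 6.**

- (a) The labels of close vertices are equal or are the two sides of a rule.
- (b) Every track and every pillar is connected under closeness. For every rule, so is the union of its floor and the pillars of its two sides.

*Proof.* (a) Between close vertices, $p_1+p_3$ changes by at most one. So close vertices of chamber $(i,i)$ lie on the same track.

In chamber $(i,i+1)$, each of $u=p_1$, $v=p_3$ and $t=p_3+p_4-B$ changes by at most one. Distinct pillars differ by at least four in $u$ or $v$. Distinct floors differ by at least two in $t$. A grid vertex differs from every pillar vertex by at least two in $u$ or $v$. Finally, the only pillar within distance one of $\langle4\sigma+1,4\tau,2r\rangle$ in both $u$ and $v$ is the pillar $\sigma\tau$.

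(b) Track $\sigma$ is parameterized by the rectangle $4\sigma\le p_1\le W$, $W-4\sigma\le p_2\le W$. Changing one of these two parameters by one gives a close vertex.

In chamber $(i,i+1)$, changing one of $u,v,t$ by one gives a close vertex. Thus pillars and grids are connected. A connector $\langle4\sigma+1,4\tau,2r\rangle$ is close to a vertex of its pillar and to the grid vertex $\langle4\sigma+2,4\tau,2r\rangle$. ∎

### 3.3 The possible steps

A block *stores* $\sigma$ if its holes are all but one of the slots of $\mathrm{box}(\sigma,B)$. Such a block has exactly $B-1$ holes. By (1), it stores only one letter.

A state $(c,X)$ with $c$ in chamber $(i,j)$ is *regular* if both of the following hold:

- every slot of $L_i\cup R_j$ not covered by $c$ has a token;
- each of $L_1,\dots,L_{i-1},R_{j+1},\dots,R_n$ stores a letter.

All other blocks are covered by $c$, so they contain no tokens. The *word* of a regular state consists of the letters stored in $L_1,\dots,L_{i-1}$, then the label of $c$, then the letters stored in $R_{j+1},\dots,R_n$. It has length $n$.

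**Lemma 7.** Every step from a regular state leads to a regular state with an equivalent word.

*Proof.* Consider a step from $(c,X)$ to a state with clique vertex $d$. Then $d$ has cost at most one.

*Case 1: $c$ and $d$ lie in the same chamber $(i,j)$.*

The sets $S(c)$ and $S(d)$ are distinct, have equal size, and agree outside $L_i\cup R_j$. By regularity, every slot of $S(d)\setminus S(c)$ has a token. Hence $d$ has cost at most one exactly when it is close to $c$.

In that case the step exists, and the token must be dropped on the unique slot of $S(c)\setminus S(d)$. The new state is regular, and the storing blocks are untouched. The words are equivalent by Lemma 6(a).

*Case 2: $c$ lies on track $\sigma$ of chamber $(i,i)$, and $d$ lies in a later chamber.*

The block $R_{i+1}$ stores a letter $\tau$ and has $B-1$ holes. So $d$ covers at most $B$ of its slots. Vertices in chambers after $(i,i+1)$ cover at least $W>B$ of them. Therefore $d$ lies in chamber $(i,i+1)$ and has $t=0$. That is, $d$ is the bottom of some pillar $\sigma'\tau'$.

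The right box of $d$ is $\mathrm{box}(\tau',B)$, and it must contain all $B-1$ holes of $R_{i+1}$. By (1), $\tau'=\tau$. This box contains a token, so $d$ covers no other token.

Since $d$ covers all of $R_i$, that block has no tokens. By regularity, $c$ covers all of $R_i$, so by (C) it is the exit of its track. The holes of $L_i$ thus form $\mathrm{box}(\sigma,W)$. They must include the left box of $d$, which is $\mathrm{box}(\sigma',W-1)$. By (2), $\sigma'=\sigma$.

So the step goes from the exit of track $\sigma$ to the bottom of pillar $\sigma\tau$. For these two vertices, $d$ has cost exactly one and $S(c)\setminus S(d)$ is a single slot of $L_i$. The step therefore exists and fills that slot. The new state is regular and has the same word.

*Case 3: $c$ lies in chamber $(i,i+1)$, and $d$ lies in a later chamber.*

The holes of $R_{i+1}$ form the right box of $c$, which has size at most $W-1$. The vertex $d$ covers at least $W$ slots of $R_{i+1}$. By (C), equality holds only for entries of chamber $(i+1,i+1)$.

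Since the cost is at most one, both bounds are attained and the first box is contained in the second. Thus $c$ is the top of a pillar $\sigma\tau$, and $d$ is the entry of a track $\tau'$, with $\mathrm{box}(\tau,W-1)\subseteq\mathrm{box}(\tau',W)$. By (2), $\tau'=\tau$.

For these two vertices, $d$ has cost exactly one and $S(c)\setminus S(d)$ is $\mathrm{box}(\sigma,B)$ in $L_i$. The token can be dropped on any slot of this box. Whichever slot is chosen, $L_i$ then stores $\sigma$. The new state is regular and has the same word.

*Case 4: $d$ lies in an earlier chamber than $c$.*

Exchange $L_h$ with $R_{n+1-h}$, left boxes with right boxes, $u$ with $v$, and $t$ with $T-t$. This reverses the order of the chambers and reverses words. It exchanges entries with exits, and bottoms with tops. Cases 2 and 3 use nothing about floors except that they have $0<t<T$. So those arguments apply after the exchange. ∎

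### 3.4 Proof of Theorem 1

Call a regular state *canonical* if, in every storing block, the one token inside the box lies on the first slot of row 1. A canonical state is determined by its clique vertex and its word. For $w\in\Sigma^n$, define canonical states with word $w$ as follows:

- $Q(w)$ has its clique token at the entry of track $w_1$ in chamber $(1,1)$;
- $Q_i(w)$, for $i<n$, has its clique token at the bottom of pillar $w_iw_{i+1}$ in chamber $(i,i+1)$.

Map the instance $(\alpha,\beta)$ of Fact A to $(G,Q(\alpha),Q(\beta))$. This takes polynomial time. Both independent sets have size $(n-1)(2W-B+1)+W+1$.

If $Q(\beta)$ is reachable from $Q(\alpha)$, then $\alpha\sim\beta$ by Lemmas 4 and 7.

For the converse, start from $Q(w)$. By Lemma 6(b) and the steps found in Cases 1–3, we can traverse a track, step to the next pillar, climb it, step to the next track, and so on. In Case 3 we always drop on the first slot of row 1. Hence $Q(w)$ reaches every $Q_i(w)$.

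Suppose $w'$ arises from $w$ by applying a rule at positions $i,i+1$. By Lemma 6(b) and Case 1, $Q_i(w)$ reaches $Q_i(w')$ across the floor of that rule. Slides are reversible, so $Q(w)$ reaches $Q(w')$. Thus $\alpha\sim\beta$ implies that $Q(\alpha)$ reaches $Q(\beta)$.

Fact A and Lemma 5 complete the proof. ∎

## 4. Directed path graphs

We first give a second reduction to split graphs, in which all steps are local. We then delete most edges of the clique without changing the reachable sets.

### 4.1 A local reduction

The slots are divided into *cells* $Z_1,\dots,Z_n$. For every $\sigma\in\Sigma$, the cell $Z_i$ contains a pair of slots $P_{i,\sigma}=\{a_{i,\sigma},b_{i,\sigma}\}$. Both slots *carry* the letter $\sigma$.

The clique is $K_1\cup\dots\cup K_{n-1}$, where $K_i$ contains the following vertices.

- For all $\sigma,\tau\in\Sigma$, there is a vertex covering $P_{i,\sigma}\cup P_{i+1,\tau}$.
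- Consider a rule applied at positions $i,i+1$. It exchanges two letters $\sigma,\sigma'$ at one position $j$, and keeps a letter $\tau$ at the other position $j'$. For this rule and this $i$, add to $Z_j$ a new *rule slot* $z$, which carries both $\sigma$ and $\sigma'$. Add to $K_i$ two vertices covering, respectively,
$$\{a_{j,\sigma},z\}\cup P_{j',\tau}\qquad\text{and}\qquad\{a_{j,\sigma'},z\}\cup P_{j',\tau}.$$

Call this split graph $G$. Every vertex of $K_i$ covers two slots in $Z_i$ and two in $Z_{i+1}$, and we call these its two *pairs*. Distinct vertices cover distinct sets.

In this section, a state $(c,X)$ with $c\in K_i$ is *regular* if its holes are $S(c)$ together with exactly one slot in each cell other than $Z_i,Z_{i+1}$. A *reading* of the state is a word obtained by choosing, in each cell, a hole and a letter carried by that hole.

**Lemma 8.** Let $(c,X)$ be regular with $c\in K_i$.

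- (a) Every clique vertex $d\ne c$ has cost at least one. If its cost is one, then $d\in K_h$ with $|h-i|\le1$.
- (b) Every step leads to a regular state. Each reading of the new state is equivalent to a reading of the old state.

*Proof.* Let $e,f$ be the pairs of $c$. Every other two-element subset of a cell contains a token, so $d$ has cost at least one. If the cost is one, then $d$ shares a pair with $c$, say $f$. This proves (a).

The other pair of $d$ is then $g=\{x,y\}$, where $x$ is a hole and $y$ has a token. If $g$ lies in the cell of $e$, then $x\in e$, and the step drops a token on the other slot of $e$. Otherwise $g$ lies in a third cell, and the step drops a token on either slot of $e$. In both cases the new state is regular, and its only new hole is $y$.

Consider a reading of the new state. It is also an old reading, unless it uses $y$ with a letter that $x$ does not carry. That can happen only when $y$ is a rule slot. In the notation of the construction, we may then assume that $x=a_{j,\sigma}$, that $f=P_{j',\tau}$, and that the letter read at $j$ is $\sigma'$. The holes of $Z_{j'}$ are exactly $f$, so the letter read at $j'$ is $\tau$. Applying the rule changes $\sigma'$ to $\sigma$ and gives an old reading. ∎

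For $w\in\Sigma^n$ and $i<n$, let $Q_i(w)$ be the regular state whose clique vertex covers $P_{i,w_i}\cup P_{i+1,w_{i+1}}$ and whose hole in every other cell $Z_j$ is $b_{j,w_j}$. Its only reading is $w$.

**Lemma 9.** In $G$, the state $Q_1(\alpha)$ reaches $Q_1(\beta)$ if and only if $\alpha\sim\beta$.

*Proof.* The forward implication follows from Lemmas 4 and 8.

For the converse, there is a step from $Q_i(w)$ to $Q_{i+1}(w)$ that drops a token on $a_{i,w_i}$. So all the states $Q_i(w)$ for a fixed $w$ are connected. A rule at positions $i,i+1$ is applied to $Q_i(w)$ in three steps. They keep the pair $P_{j',\tau}$ and change the other pair along
$$P_{j,\sigma},\quad\{a_{j,\sigma},z\},\quad\{a_{j,\sigma'},z\},\quad P_{j,\sigma'} .$$
The result is $Q_i(w')$, where $w'$ is the rewritten word. ∎

### 4.2 Proof of Theorem 2

Build an oriented tree from a directed path $q_0\to q_1\to\dots\to q_{\lfloor n/2\rfloor}$, called the *spine*, and one node for each slot:

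- attach $a_{j,\sigma}$ to $q_{\lfloor j/2\rfloor}$;
- attach $b_{j,\sigma}$ to $a_{j,\sigma}$;
- attach each rule slot $z$ to $b_{j',\tau}$, where $j'$ and $\tau$ are as in its definition.

The subtree hanging from the spine at $a_{j,\sigma}$ is a *branch of index $j$*. Orient it, including its attaching edge, towards the spine if $j$ is odd and away from the spine if $j$ is even.

Represent each slot by its own node. Represent $c\in K_i$ by
$$S(c)\cup\{q_{\lfloor i/2\rfloor},\,q_{\lfloor(i+1)/2\rfloor}\}.$$
The set $S(c)$ consists of an initial path in a branch of index $i$ and an initial path in a branch of index $i+1$. For a vertex covering a rule slot, these paths have the form $(a_{j,\sigma})$ and $(a_{j',\tau},b_{j',\tau},z)$. The branch of odd index is attached at the same spine node as the branch of even index, or at the preceding one. So $c$ is represented by a directed path.

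Contracting the spine to one node gives a directed path representation of $G$. Together with Lemma 9 and Fact A, this proves (a).

For (b), let $G'$ be the intersection graph without the contraction. It differs from $G$ only by the absence of some edges inside the clique. In $G'$, distinct vertices of $K_i$ and $K_h$ are adjacent if $|i-h|\le1$, and nonadjacent if $|i-h|\ge3$.

Put $K_n=\emptyset$. The sets $Z_i\cup K_i$ have bounded size, and every edge of $G'$ joins sets whose indices differ by at most two. Listing these sets in order shows that $G'$ has bounded bandwidth.

It remains to compare the slides in $G$ and $G'$. Every set reachable from $Q_1(\alpha)$ in $G$ is a set of slots or a regular state. From a set of slots, the two graphs allow the same slides. From a regular state $(c,X)$, both graphs allow the token on $c$ to move to any slot of $S(c)$. Any other slide would have to do one of two things:

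- move the token on $c$ to another vertex of cost zero;
- move a token of $X$ to a vertex of cost one that is not adjacent to $c$.

Lemma 8(a) excludes both, in both graphs. Hence $Q_1(\alpha)$ reaches the same sets in $G'$ as in $G$, and (b) follows from Lemma 9. ∎

## 5. Connectivity

For Theorem 3 we must control all independent $k$-sets. We will arrange that every set which fails to encode a valid configuration can move its tokens to a common parking area.

### 5.1 An intermediate problem

A *local system* consists of:

- $n\ge2$ cells, with disjoint nonempty sets of *values* $D_1,\dots,D_n$;
- a symmetric *conflict* relation between values of different cells;
- a graph on each $D_i$, in which every edge $pp'$ has a designated *witness* cell $j\ne i$ such that $p$ and $p'$ conflict with the same values outside $D_j$;
- a set of *goal* values.

An assignment of one value to each cell is *valid* if it contains no conflict. A *move* changes one value along an edge and keeps the assignment valid. The system is *solvable* if every valid assignment can reach one containing a goal value.

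**Lemma 10.** Deciding whether a local system is solvable is PSPACE-hard.

*Proof.* Given a 3-CNF formula $\varphi(x)$, form the 3-CNF formula
$$\psi(x,x',g)=\varphi(x)\wedge\varphi(x')\wedge\bigwedge_i\big((\neg g\vee x_i\vee\neg x_i')\wedge(\neg g\vee\neg x_i\vee x_i')\big).$$

The solutions of $\varphi$ are connected if and only if every solution of $\psi$ can reach one with $g=1$. Indeed, if they are connected, we move $x$ to $x'$ and then set $g=1$. Conversely, a path from $(x,x',0)$ to $(z,z,1)$ projects to walks from $x$ to $z$ and from $x'$ to $z$.

We may assume that every clause of $\psi$ is nonempty and mentions no variable twice. Create a cell for each variable and each clause of $\psi$.

*Variable $v$.* For $b\in\{0,1\}$, list the clauses satisfied by setting $v=b$. The values are the pairs $(b,\ell)$, where $\ell$ ranges from zero to the length of that list. The value $(b,\ell)$ *supports* the first $\ell$ clauses of the list. Join $(b,\ell)$ to $(b,\ell+1)$, with the $(\ell+1)$-st clause as witness. Also join $(0,0)$ to $(1,0)$, with an arbitrary witness.

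*Clause $C$.* The values are the nonempty sets $A$ of variables of $C$. Join $A$ to $A+v$, with witness $v$. The value $A$ conflicts with those values of variables in $A$ that do not support $C$.

There are no other conflicts, so the witness condition holds. The goal values are the values $(1,\ell)$ of $g$.

A valid assignment determines a solution of $\psi$, and a move changes at most one variable of that solution.

Conversely, take a valid assignment over a solution $s$, and let $s'$ be a solution differing from $s$ only in $v$. Make the following moves.

1. Raise every counter $\ell$ to its maximum.
2. Enlarge the set of each clause to contain all variables that satisfy it under $s$.
3. Remove $v$ from all these sets. They stay nonempty because $s'$ is a solution.
4. Lower the counter of $v$ to zero and switch its bit.

This gives a valid assignment over $s'$. So the system is solvable if and only if every solution of $\psi$ can reach one with $g=1$. Fact B finishes the proof. ∎

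### 5.2 The split graph

Fix a local system. For each value $p\in D_i$, create two slots $a_p,b_p$ in cell $i$, both with value $p$. Let $Z$ consist of all these slots and two extra slots $o,o'$. Put
$$k=|Z|-n-1 .$$
Add a set $\Pi$ of $k$ *parking slots*, and let $U=Z\cup\Pi$.

In this section, a *pair* is either a *value pair* $\{a_p,b_p\}$ or an *edge pair* $\{a_p,a_{p'}\}$, where $pp'$ is an edge. A set $H\subseteq Z$ is *bad* if it contains any of the following:

- $o$, $o'$, or a slot with a goal value;
- two slots with conflicting values;
- two slots of one cell that do not form a pair;
- three slots of one cell, or two slots in each of two cells.

Supersets of bad sets are bad. Minimal bad sets have at most four elements. Every subset of $Z$ with at least $n+2$ elements is bad.

An *alarm* is a nonempty set $E\subseteq Z$ with $|E|\le6$ such that $E-x$ is bad for every $x\in E$. The clique has two kinds of vertices.

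- **Alarm vertices.** For every alarm $E$ and every $\pi\in\Pi$, there is a vertex covering $E+\pi$.
- **Ordinary vertices.** Let $e,f$ be pairs in different cells, with no conflict inside $e\cup f$. There is a vertex covering $e\cup f$ if both are value pairs, or if one is an edge pair and the other is a value pair in its witness cell.

This split graph $G$ can be built in polynomial time.

For a $k$-set $X\subseteq U$, put $H(X)=Z\setminus X$, so that $|H(X)|\ge n+1$. Call $X$ *illegal* if $H(X)$ is bad, and *legal* otherwise. If $X$ is legal, then $H(X)$ consists of one pair, the *active pair*, and one slot in each other cell. The set $\Pi$ is illegal.

**Lemma 11.** Every illegal set $X$ reaches $\Pi$.

*Proof.* Suppose $X\ne\Pi$. Then $X\cap Z\neq\emptyset$, and some $\pi\in\Pi$ is a hole. Choose a minimal bad set $F\subseteq H(X)$. It omits one of the two extra slots, say $o$. Then $F+o$ is an alarm.

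If $o\in X$, put $E=F+o$. Otherwise put $E=F+o+y$ for any $y\in X\cap Z$. In both cases $E$ is an alarm containing exactly one token. Slide this token to the vertex covering $E+\pi$, and then to $\pi$. The new set is illegal and has one more token in $\Pi$. Repeat. ∎

A conflict-free set of slots that meets every cell *represents* the valid assignments obtained by choosing one of its slots in each cell.

**Lemma 12.** Let $X$ be legal, and let $X'$ be the next subset of $U$ in a sequence of slides from $X$. Then:

- $H(X')$ is conflict-free and meets every cell;
- either $X'$ is legal, or $H(X')$ contains a slot with a goal value;
- all assignments represented by $H(X)$ or $H(X')$ are connected by moves.

*Proof.* Write $H=H(X)$. Every alarm $E$ contains at least two tokens of $X$. Otherwise $E-x\subseteq H$ for some $x\in E$, and $H$ would be bad. So the first slide goes to an ordinary vertex.

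Every pair except the active pair $e$ contains a token. Hence this vertex covers $e\cup f$, where $f=\{x,y\}$, the slot $x$ is the only hole of its cell, and the moving token comes from $y$.

The set $H+y$ is conflict-free. If $f$ is a value pair, this holds because $x$ and $y$ have the same value. If $f$ is an edge pair, then $e$ lies in its witness cell. There is no conflict between $y$ and $e$, by the definition of ordinary vertices. Outside the witness cell, $y$ has the same conflicts as $x$.

The token cannot slide on to another clique vertex. Every alarm still contains a token, and $e,f$ are the only pairs inside $H+y$. So the next slide goes to a slot of $e\cup f$. Thus $H(X')$ is a subset of $H+y$ consisting of one pair and one slot in each other cell. It can be bad only by containing a slot with a goal value.

Finally, at most one of $e,f$ is an edge pair. So $H+y$ represents either a single assignment, or two assignments that differ by a move. ∎

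### 5.3 Proof of Theorem 3

By Lemma 10, it suffices to show that $\mathrm{TS}_k(G)$ is connected if and only if the system is solvable.

*Suppose $\mathrm{TS}_k(G)$ is connected.* Take a valid assignment $(p_1,\dots,p_n)$ without a goal value. The set
$$X=Z\setminus\{b_{p_1},a_{p_1},a_{p_2},\dots,a_{p_n}\}$$
is legal, and $H(X)$ represents the assignment. Follow a path from $X$ to $\Pi$ up to its first illegal subset of $U$. By Lemma 12, the assignment can reach one containing a goal value. So the system is solvable.

*Suppose the system is solvable.* Every independent $k$-set that meets the clique is one slide away from a subset of $U$. By Lemma 11, it is therefore enough to show that every legal set $X$ reaches an illegal one.

If the active pair $e$ is an edge pair, let $f$ be the value pair containing the hole of its witness cell. Move the token of $f$ to a slot of $e$, through the vertex covering $e\cup f$. We may thus assume that the active pair is a value pair. Then $H(X)$ represents a single valid assignment.

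Using a vertex that covers two value pairs, we can make any other cell active without changing this assignment. We can do so in such a way that the previously active cell, with value $p$, keeps its hole on $a_p$.

Now consider a move $p\to p'$ in cell $i$, with witness cell $j$. Make $i$ active and then make $j$ active, so that the hole of cell $i$ is $a_p$. The assignments before and after the move are both valid. Hence some ordinary vertex covers the active pair together with $\{a_p,a_{p'}\}$. Move the token from $a_{p'}$ to $a_p$ through this vertex.

In this way we can follow any sequence of moves until a goal value first appears. At that point the set is illegal. ∎

## References

1. H. Abbas, H. Hamieh, A. E. Mouawad, A. Slim. Independent set reconfiguration is hard at treewidth four. arXiv:2611.20205, 2026.
2. R. Adak, S. G. Nanoti, P. Tale. Revisiting token sliding on chordal graphs. *WG 2026*, LIPIcs 376, Article 1. arXiv:2502.12749.
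3. V. Bartier, N. Bousquet, A. E. Mouawad. Galactic token sliding. *J. Comput. Syst. Sci.*, 2023. arXiv:2204.05549.
4. R. Belmonte, E. J. Kim, M. Lampis, V. Mitsou, Y. Otachi, F. Sikora. Token sliding on split graphs. *Theory Comput. Syst.* 65(4):662–686, 2021. arXiv:1807.05322.
5. M. Bonamy, N. Bousquet. Token sliding on chordal graphs. *WG 2017*. arXiv:1605.00442.
6. E. D. Demaine, M. L. Demaine, E. Fox-Epstein, D. A. Hoang, T. Ito, H. Ono, Y. Otachi, R. Uehara, T. Yamada. Linear-time algorithm for sliding tokens on trees. *Theoret. Comput. Sci.*, 2015. arXiv:1406.6576.
7. M. C. Francis, V. Prabhakaran. Token sliding independent set reconfiguration on block graphs. arXiv:2410.07060.
8. P. Gopalan, P. G. Kolaitis, E. Maneva, C. H. Papadimitriou. The connectivity of Boolean satisfiability: computational and structural dichotomies. *SIAM J. Comput.*, 2009. arXiv:cs/0609072.
9. R. A. Hearn, E. D. Demaine. PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation. *Theoret. Comput. Sci.*, 2005. arXiv:cs/0205005.
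10. M. Wrochna. Reconfiguration in bounded bandwidth and tree-depth. *J. Comput. Syst. Sci.*, 2018. arXiv:1405.0847.
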